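\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\su}{\subseteq}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Ces\`aro operator via row sums]{The Ces\`aro operator on duals of power series spaces of infinite type: a proof by row sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Albanese, Bonet and Ricker which determines the spectrum of the Ces\`aro operator $\sC$ on the strong dual of a power series space of infinite type, nuclear or not. A lower triangular matrix is continuous on such a dual exactly when its sequence of absolute row sums belongs to the space. For the resolvent of $\sC^{-1}$ these sums obey a first order scalar recurrence, from which the spectrum can be read off.
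\end{abstract}

\maketitle

\section{Introduction and notation}

Passing from a scalar sequence to its arithmetic means defines the discrete Ces\`aro operator $\sC$. It is a bijection of $\C^\N$, with
\begin{equation}\label{eq.C}
(\sC x)_n=\frac{x_1+\dots+x_n}{n},\qquad (\sC^{-1}x)_n=nx_n-(n-1)x_{n-1},\qquad n\in\N .
\end{equation}
Here $\N=\{1,2,\dots\}$, and terms with index $0$ are always taken to be zero. The spectrum of $\sC$ was determined in $c_0$ by Leibowitz \cite{L} and Reade \cite{R}. Albanese, Bonet and Ricker studied it in weighted $c_0$ spaces \cite{ABR-c0}, in power series spaces of finite type \cite{ABR-fin}, and in the strong duals of power series spaces of infinite type \cite{ABR}. The purpose of this note is to give a simpler proof of the main theorem of \cite{ABR}.

Some notation is needed to state it. For a locally convex Hausdorff space $X$, write $\cL(X)$ for the algebra of its continuous endomorphisms, and $\cL_b(X)$ for this algebra with the topology of uniform convergence on bounded sets. Given $T\in\cL(X)$, the set $\rho(T;X)$ consists of those $\lambda\in\C$ for which $\lambda I-T$ is invertible in $\cL(X)$. Its complement is the \textit{spectrum} $\sigma(T;X)$, and $\sigma_{pt}(T;X)$ is the set of eigenvalues. A point belongs to $\rho^*(T;X)$ if it has a neighbourhood $U\su\rho(T;X)$ such that $\{(\mu I-T)^{-1}:\mu\in U\}$ is equicontinuous. Thus $\sigma^*(T;X):=\C\setminus\rho^*(T;X)$ is closed and contains $\sigma(T;X)$. We put $\one:=(1,1,\dots)$ and
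\[
\Sigma:=\{\tfrac1n:n\in\N\},\qquad \Sigma_0:=\Sigma\cup\{0\},\qquad D:=\{\lambda\in\C:|\lambda-\tfrac12|<\tfrac12\}.
\]

Throughout, $0<\alpha_1<\alpha_2<\cdots$ tends to infinity and $E_\alpha$ is the strong dual of the power series space $\Lambda^1_\infty(\alpha)$; it is described in Section 2. The theorem of Albanese, Bonet and Ricker \cite[Propositions 2.1, 2.9, 3.1 and 3.4]{ABR} says that $\sC\in\cL(E_\alpha)$ and that there are three cases.
\begin{enumerate}
\item[(a)] \textit{If $E_\alpha$ is nuclear, then}
\[
\sigma_{pt}(\sC;E_\alpha)=\sigma(\sC;E_\alpha)=\Sigma,\qquad \sigma^*(\sC;E_\alpha)=\Sigma_0 .
\]
\item[(b)] \textit{If $E_\alpha$ is not nuclear and $\sup_{n\ge3}\frac{\log\log n}{\alpha_n}<\infty$, then}
\[
\sigma_{pt}(\sC;E_\alpha)=\{1\},\qquad \sigma(\sC;E_\alpha)=\{0,1\}\cup D,\qquad \sigma^*(\sC;E_\alpha)=\ov D .
\]
\item[(c)] \textit{In the remaining case,}
\[
\sigma_{pt}(\sC;E_\alpha)=\{1\},\qquad \sigma(\sC;E_\alpha)=\sigma^*(\sC;E_\alpha)=\ov D .
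\]
\end{enumerate}

The proof in \cite{ABR} starts from Reade's formula for the entries of $(\sC-\lambda I)^{-1}$. It needs locally uniform two-sided estimates for the products $\prod_{n\le N}|1-\frac1{n\lambda}|$, the spectral theory of $\sC$ in weighted $c_0$ spaces, and a comparison of the spectra in an inductive limit with those in its steps \cite[Lemmas 2.7, 2.8 and 5.5]{ABR}. K{\i}zgut \cite{Ki} extended the results to duals of smooth sequence spaces of infinite type; his treatment of the nuclear case follows the same route and quotes the first two of these lemmas.

None of these tools is used here. They are replaced by two observations. First, a lower triangular matrix belongs to $\cL(E_\alpha)$ if and only if its \textit{unweighted} absolute row sums form an element of $E_\alpha$ (Lemma \ref{L.rows}). Second, the absolute row sums $t_n$ of $(\sC^{-1}-zI)^{-1}$ can be found without computing any entries, because
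\[
|n-z|\,t_n=(n-1)\,t_{n-1}+1
\]
(Lemma \ref{L.rec}). This sequence is bounded for $\re z<1$, is asymptotic to $\log n$ for $\re z=1$, and eventually lies between two positive powers of $n$ for $\re z>1$. The cases (a)--(c) record which of these rates of growth $E_\alpha$ admits.

Both observations have classical roots. Rewriting $(\lambda I-\sC)x=y$ as a difference equation for the means of $x$ is the usual device for proving Mercer's theorem \cite[Chapter V]{H}. Absolute row sums give the norm of a matrix on $\ell_\infty$ or $c_0$, and weighted row sums are estimated, entry by entry, in \cite{ABR} and \cite{Ki}. The simplification comes from removing the weights and then treating each row as a whole.

Section 2 proves (a) and Section 3 proves (b) and (c). The only results quoted for this are the standard description of $E_\alpha$ as a sequence space and the criterion for its nuclearity. In Section 4 the row sums are used to recover the mean ergodic properties of $\sC$ found in \cite{ABR}, and to decide exactly when $I-\sC$ has closed range. An Appendix contains the short proof of a known fact about bounded sets.

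\section{The spectrum of $\sC$ in the nuclear case}

For $k\in\N$ let $v_k(n):=e^{-k\alpha_n}$, and let $\ell_\infty(v_k)$ be the Banach space of all $x\in\C^\N$ with
\[
q_k(x):=\sup_{n\in\N}v_k(n)|x_n|<\infty .
\]
Then $E_\alpha=\ind_k\ell_\infty(v_k)$, and this space is nuclear if and only if $\sup_n\frac{\log n}{\alpha_n}<\infty$; see \cite[Remark 25.13 and Proposition 29.6]{MV}. So $E_\alpha$ is the union of the spaces $\ell_\infty(v_k)$, and a seminorm on it is continuous precisely when, for every $k$, its restriction to $\ell_\infty(v_k)$ is at most a multiple of $q_k$.

A sequence $x$ belongs to $E_\alpha$ if and only if $\log^+|x_n|=O(\alpha_n)$. In particular $\one\in E_\alpha$, and $y\in E_\alpha$ whenever $y_n=O(|x_n|)$ as $n\to\infty$ for some $x\in E_\alpha$. Moreover, for each fixed $\gamma>0$,
\begin{align}
(n^\gamma)_n\in E_\alpha&\iff E_\alpha\text{ is nuclear},\label{eq.N}\\
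(\log n)_n\in E_\alpha&\iff \sup_{n\ge3}\frac{\log\log n}{\alpha_n}<\infty .\label{eq.L}
\end{align}

For a lower triangular matrix $A=(a_{nm})$ define the sequence $r(A)$ by
\[
r_n(A):=\sum_{m=1}^n|a_{nm}|=\sup_{\|x\|_\infty\le1}|(Ax)_n|,\qquad n\in\N .
\]
Inequalities between sequences are meant coordinatewise.

\begin{lemma}\label{L.rows}
\begin{enumerate}
\item[\rm(i)] Let $\cH$ be a set of lower triangular matrices. If some $w\in E_\alpha$ satisfies $r(A)\le w$ for all $A\in\cH$, then $\cH$ is an equicontinuous subset of $\cL(E_\alpha)$.
\item[\rm(ii)] A lower triangular matrix $A$ belongs to $\cL(E_\alpha)$ if and only if $r(A)\in E_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $l$ with $q_l(w)<\infty$. Let $A\in\cH$ and $x\in\ell_\infty(v_k)$. As $\alpha$ increases, $|x_m|\le q_k(x)e^{k\alpha_n}$ for $m\le n$. Hence $|(Ax)_n|\le r_n(A)q_k(x)e^{k\alpha_n}$, so that
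\begin{equation}\label{eq.basic}
q_{k+l}(Ax)\le q_l(r(A))\,q_k(x)\le q_l(w)\,q_k(x).
\end{equation}
Thus, for any continuous seminorm $q$ on $E_\alpha$, the seminorm $x\mapsto\sup_{A\in\cH}q(Ax)$ is at most a multiple of $q_k$ on each $\ell_\infty(v_k)$. It is therefore continuous, as required.

(ii) Sufficiency follows from (i). Conversely, the unit ball of $\ell_\infty$ is bounded in $E_\alpha$, and so is its image under $A\in\cL(E_\alpha)$. The coordinatewise supremum of the moduli over this image is $r(A)$, which lies in $E_\alpha$ by Lemma \ref{L.bdd}.
\end{proof}

A lower triangular matrix with no zero on its diagonal is a bijection of $\C^\N$ with lower triangular inverse. An inverse in $\cL(E_\alpha)$, if there is one, must be the restriction of that matrix. So Lemma \ref{L.rows} also decides invertibility. We shall use that, by \eqref{eq.C}, the equation $(\sC^{-1}-zI)u=y$ in $\C^\N$ reads
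\begin{equation}\label{eq.diff}
(n-z)u_n=(n-1)u_{n-1}+y_n,\qquad n\in\N .
\end{equation}
The points of $\Sigma_0$ are dealt with first.

\begin{prop}\label{P.point}
For every $\alpha$ we have $\sC\in\cL(E_\alpha)$ and $\Sigma\su\sigma(\sC;E_\alpha)$.
\begin{enumerate}
\item[\rm(i)] If $E_\alpha$ is nuclear, then $0\notin\sigma(\sC;E_\alpha)$ and $\sigma_{pt}(\sC;E_\alpha)=\Sigma$.
\item[\rm(ii)] If $E_\alpha$ is not nuclear, then $0\in\sigma(\sC;E_\alpha)$ and $\sigma_{pt}(\sC;E_\alpha)=\{1\}$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $r_n(\sC)=1$ and $r_n(\sC^{-1})=2n-1$. By Lemma \ref{L.rows} and \eqref{eq.N}, this gives the continuity of $\sC$ and the assertions about $0$. For $p\in\N$ the leading $p\times p$ block of the lower triangular matrix $\frac1pI-\sC$ is singular. Hence some finitely supported sequence is not in the range of $\frac1pI-\sC$, and $\frac1p\in\sigma(\sC;E_\alpha)$.

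An eigenvalue of $\sC$ in $\C^\N$ is non-zero, say $1/z$, and its eigenvectors are the solutions $u\neq0$ of \eqref{eq.diff} with $y=0$. If $u_p$ is the first non-zero coordinate of $u$, these equations say exactly that $z=p$ and
\[
u_n=u_p\prod_{j=p+1}^n\frac{j-1}{j-p}=u_p\binom{n-1}{p-1},\qquad n\ge p .
\]
For $p=1$ this is a multiple of $\one\in E_\alpha$. For $p\ge2$ it has exact order $n^{p-1}$, so by \eqref{eq.N} it lies in $E_\alpha$ if and only if $E_\alpha$ is nuclear.
\end{proof}

For $z\in\C\setminus\N$ let $T_z$ be the lower triangular matrix $(\sC^{-1}-zI)^{-1}$, and put $t(z):=r(T_z)$.

\begin{lemma}\label{L.rec}
For each $z\in\C\setminus\N$ we have
\begin{equation}\label{eq.rec}
|n-z|\,t_n(z)=(n-1)\,t_{n-1}(z)+1,\qquad n\in\N .
\end{equation}
Moreover, let $\lambda\in\C\setminus\Sigma_0$.
\begin{enumerate}
\item[\rm(i)] $\lambda\in\rho(\sC;E_\alpha)$ if and only if $t(1/\lambda)\in E_\alpha$.
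\item[\rm(ii)] If some $w\in E_\alpha$ satisfies $t(z)\le w$ for all $z$ near $1/\lambda$, then $\lambda\in\rho^*(\sC;E_\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq.diff}, row $n$ of $T_z$ multiplied by $n-z$ is the sum of two vectors: row $n-1$ multiplied by $n-1$, and the $n$-th unit vector. These have disjoint supports, so their $\ell_1$-norms add. This is \eqref{eq.rec}.

For $\mu\notin\Sigma_0$ and $z=1/\mu$ we have $\mu I-\sC=\mu(\sC^{-1}-zI)\sC$. Hence, in $\C^\N$,
\[
(\mu I-\sC)^{-1}=z\,\sC^{-1}T_z=zI+z^2T_z .
\]
So (i) follows from Lemma \ref{L.rows}(ii). In the situation of (ii), put $L:=2/|\lambda|$. Then $r((\mu I-\sC)^{-1})\le L\one+L^2w$ for all $\mu$ near $\lambda$, and Lemma \ref{L.rows}(i) applies.
\end{proof}

Case (a) can now be settled.

\begin{prop}\label{P.nuc}
If $E_\alpha$ is nuclear, then $\sigma_{pt}(\sC;E_\alpha)=\sigma(\sC;E_\alpha)=\Sigma$ and $\sigma^*(\sC;E_\alpha)=\Sigma_0$.
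\end{prop}

\begin{proof}
Since $\sigma^*(\sC;E_\alpha)$ is closed, by Proposition \ref{P.point} it is enough to show that each $\lambda\notin\Sigma_0$ lies in $\rho^*(\sC;E_\alpha)$. Take a compact neighbourhood $K\su\C\setminus\N$ of $1/\lambda$ and an integer $p\ge2$ with $\re z\le p$ on $K$. For $z\in K$ and $n>p$ we have $|n-z|\ge n-p$. So \eqref{eq.rec}, together with $1+(n-p)\le n-1$, gives
\[
(n-p)\bigl(t_n(z)+1\bigr)\le(n-1)\bigl(t_{n-1}(z)+1\bigr).
\]
Iterating, we obtain
\[
t_n(z)+1\le\bigl(t_p(z)+1\bigr)\binom{n-1}{p-1}\le\bigl(t_p(z)+1\bigr)n^{p-1},\qquad n\ge p .
\]
By \eqref{eq.rec} the functions $t_1,\dots,t_p$ are continuous, hence bounded, on $K$. So there is $M>0$ with $t_n(z)\le Mn^{p-1}$ for all $n\in\N$ and $z\in K$. Now apply \eqref{eq.N} and Lemma \ref{L.rec}(ii).
\end{proof}

This contains the characterizations of nuclearity in \cite[Propositions 2.3, 2.4 and Corollary 2.10]{ABR}.

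\begin{corollary}
Each of the following conditions is equivalent to the nuclearity of $E_\alpha$.
\begin{enumerate}
\item[\rm(i)] $\sC$ is invertible in $\cL(E_\alpha)$.
\item[\rm(ii)] $\sigma_{pt}(\sC;E_\alpha)\ne\{1\}$.
\item[\rm(iii)] $\sigma_{pt}(\sC;E_\alpha)=\Sigma$.
\item[\rm(iv)] $\sigma(\sC;E_\alpha)=\sigma_{pt}(\sC;E_\alpha)$.
\item[\rm(v)] $\sigma(\sC;E_\alpha)=\Sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
All five hold in the nuclear case, by Proposition \ref{P.nuc}. All five fail otherwise, by Proposition \ref{P.point}(ii).
\end{proof}

\section{The spectrum of $\sC$ in the non-nuclear case}

When $E_\alpha$ contains no positive power of $n$, the position of $z$ relative to the line $\re z=1$ becomes decisive.

\begin{lemma}\label{L.growth}
Let $z\in\C\setminus\N$, and write $a:=\re z$ and $t_n:=t_n(z)$.
\begin{enumerate}
\item[\rm(i)] If $a<1$, then $t_n\le\frac1{1-a}$ for all $n\in\N$.
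\item[\rm(ii)] If $a=1$, then $t_n/\log n\to1$.
\item[\rm(iii)] If $a>1$ and $0<\gamma<a-1$, then $n^\gamma=O(t_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction, starting from $t_0=0$. If $t_{n-1}\le\frac1{1-a}$, then \eqref{eq.rec} gives
\[
(n-a)t_n\le|n-z|\,t_n\le\frac{n-1}{1-a}+1=\frac{n-a}{1-a}.
\]

(ii) Write $z=1+i\beta$ and $\delta_n:=|n+1-z|-n=\sqrt{n^2+\beta^2}-n$, so that $0\le\delta_n\le\beta^2/n$. Then \eqref{eq.rec} becomes
\[
t_{n+1}-t_n=\frac{1-\delta_nt_{n+1}}{n},\qquad n\in\N .
\]
The right side is at most $1/n$, so $t_n=O(\log n)$. Consequently $\delta_nt_{n+1}\to0$. Thus $t_{n+1}-t_n=(1+o(1))/n$, and summation proves the claim.

(iii) Since $n-|n+1-z|\to a-1$, for all large $n$ we have $0<|n+1-z|\le n-\gamma$. For these $n$, \eqref{eq.rec} gives
\[
\frac{t_{n+1}}{t_n}\ge\frac{1}{1-\gamma/n}\ge e^{\gamma/n}\ge\Bigl(\frac{n+1}{n}\Bigr)^{\gamma}.
\]
So the positive sequence $(t_n/n^\gamma)$ is eventually non-decreasing.
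\end{proof}

Together with Proposition \ref{P.point}(ii), the next result establishes cases (b) and (c).

\begin{prop}\label{P.non}
If $E_\alpha$ is not nuclear, then $\sigma^*(\sC;E_\alpha)=\ov D$ and
\[
\sigma(\sC;E_\alpha)=
\begin{cases}
\{0,1\}\cup D&\text{if }\ \sup_{n\ge3}\frac{\log\log n}{\alpha_n}<\infty,\\[2pt]
\ov D&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
Note that $\Sigma_0\su\{0,1\}\cup D$, and that $\Sigma_0\su\sigma(\sC;E_\alpha)$ by Proposition \ref{P.point}. Let $\lambda\notin\Sigma_0$ and $a:=\re(1/\lambda)$, so that $|\lambda-\frac12|^2-\frac14=|\lambda|^2(1-a)$.

If $\lambda\notin\ov D$, then $a<1$. By Lemma \ref{L.growth}(i) we have $t(z)\le\frac{2}{1-a}\one$ for all $z$ near $1/\lambda$. So $\lambda\in\rho^*(\sC;E_\alpha)$ by Lemma \ref{L.rec}(ii).

If $\lambda\in D$, then $a>1$. By Lemma \ref{L.growth}(iii) and \eqref{eq.N} we have $t(1/\lambda)\notin E_\alpha$. So $\lambda\in\sigma(\sC;E_\alpha)$ by Lemma \ref{L.rec}(i). Thus
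\[
\{0,1\}\cup D\su\sigma(\sC;E_\alpha)\su\sigma^*(\sC;E_\alpha)\su\ov D,
\]
and the closed set $\sigma^*(\sC;E_\alpha)$ equals $\ov D$.

Finally, if $\lambda\in\partial D\setminus\{0,1\}$, then $a=1$. By Lemmas \ref{L.growth}(ii) and \ref{L.rec}(i), $\lambda\in\rho(\sC;E_\alpha)$ if and only if $(\log n)_n\in E_\alpha$. In view of \eqref{eq.L}, this finishes the proof.
\end{proof}

\section{Mean ergodicity of the Ces\`aro operator}

The proof of the main theorem is complete. We add that row sums also give \cite[Propositions 4.1 and 4.2]{ABR} directly. Define the projection $Px:=x_1\one$, whose kernel in $E_\alpha$ is the closed subspace $X_\alpha:=\{x\in E_\alpha:x_1=0\}$.

\begin{prop}\label{P.erg}
For every $\alpha$ the sequence $(\sC^m)_{m\in\N}$ is equicontinuous and converges to $P$ in $\cL_b(E_\alpha)$. Hence its arithmetic means also converge there, that is, $\sC$ is uniformly mean ergodic. Moreover, $\ov{(I-\sC)(E_\alpha)}=X_\alpha$ and $E_\alpha=\Ker(I-\sC)\oplus X_\alpha$.
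\end{prop}

\begin{proof}
The matrix $\sC^m$ is non-negative and fixes $\one$. So $r(\sC^m)=\one$, and Lemma \ref{L.rows}(i) gives equicontinuity.

From $P\sC=\sC P=P^2=P$ we get $\sC^m-P=(\sC-P)^m$. The lower triangular matrix $\sC-P$ has diagonal $(0,\frac12,\frac13,\dots)$, so the powers of each of its leading blocks tend to zero. Thus $r_n(\sC^m-P)\to0$ as $m\to\infty$, for each $n$. Since $r_n(\sC^m-P)\le2$ and $v_1(n)\to0$, it follows that $\varepsilon_m:=q_1(r(\sC^m-P))\to0$. By \eqref{eq.basic},
\[
q_{k+1}(\sC^mx-Px)\le\varepsilon_m\,q_k(x),\qquad x\in\ell_\infty(v_k),\ k\in\N .
\]
On each bounded subset of $E_\alpha$ some $q_k$ is bounded (Lemma \ref{L.bdd}), so $\sC^m\to P$ in $\cL_b(E_\alpha)$.

The range of $I-\sC$ lies in $X_\alpha$. It is dense there, as $x=\lim_m(I-\sC^m)x$ for $x\in X_\alpha$. Lastly, $\Ker(I-\sC)=\C\one$ by the proof of Proposition \ref{P.point}.
\end{proof}

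In \cite[Proposition 4.3]{ABR} the powers of $I-\sC$ are shown to have closed range when $E_\alpha$ is nuclear. The exact condition is weaker.

\begin{prop}
The range $(I-\sC)(E_\alpha)$ is closed if and only if $\sup_{n\ge3}\frac{\log\log n}{\alpha_n}<\infty$. In that case $(I-\sC)^m(E_\alpha)=X_\alpha$ for all $m\in\N$.
\end{prop}

\begin{proof}
Put $(Sy)_n:=\sum_{j=2}^n\frac{y_j}{j-1}$, so that $r_n(S)/\log n\to1$. Let $y\in X_\alpha$. By \eqref{eq.diff} with $z=1$ and $u=\sC x$, the solutions of $(I-\sC)x=y$ in $\C^\N$ are $x=y+Sy+c\one$, $c\in\C$.

If the supremum is finite, then $S\in\cL(E_\alpha)$ by \eqref{eq.L} and Lemma \ref{L.rows}, so $y+Sy\in X_\alpha$. Hence $(I-\sC)(X_\alpha)=X_\alpha=(I-\sC)(E_\alpha)$, which gives the assertion for every $m$. Conversely, if the range is closed, then it equals $X_\alpha$ by Proposition \ref{P.erg} and so contains $y=(0,1,1,\dots)$. Therefore $r(S)=Sy\in E_\alpha$, and \eqref{eq.L} applies.
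\end{proof}

\section{Appendix}

The following fact expresses the regularity of the inductive limit $E_\alpha$. It is standard for co-echelon spaces, see \cite{BMS}, and has a direct proof.

\begin{lemma}\label{L.bdd}
If $B\su E_\alpha$ is non-empty and bounded, then $b_n:=\sup_{x\in B}|x_n|$ defines an element $b$ of $E_\alpha$.
\end{lemma}

\begin{proof}
The coordinate functionals are continuous, so each $b_n$ is finite. Suppose that $b\notin E_\alpha$. For each $j\in\N$ choose $n_j$ with $v_j(n_j)b_{n_j}>j$, and set $q(x):=\sup_jv_j(n_j)|x_{n_j}|$. On $\ell_\infty(v_k)$ the terms with $j\ge k$ are at most $q_k(x)$, and each of the finitely many others is at most a multiple of $q_k(x)$. So $q$ is a continuous seminorm on $E_\alpha$ which is unbounded on $B$, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABR-c0} A.\,A. Albanese, J. Bonet, W.\,J. Ricker, \textit{Mean ergodicity and spectrum of the Ces\`aro operator on weighted $c_0$ spaces}, Positivity \textbf{20} (2016), 761--803.

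\bibitem{ABR-fin} A.\,A. Albanese, J. Bonet, W.\,J. Ricker, \textit{The Ces\`aro operator on power series spaces}, Studia Math. \textbf{240} (2018), 47--68.

\bibitem{ABR} A.\,A. Albanese, J. Bonet, W.\,J. Ricker, \textit{The Ces\`aro operator on duals of power series spaces of infinite type}, J. Operator Theory \textbf{79} (2018), 373--402; arXiv:1802.04569.

\bibitem{BMS} K.\,D. Bierstedt, R. Meise, W.\,H. Summers, \textit{K\"othe sets and K\"othe sequence spaces}, in: Functional Analysis, Holomorphy and Approximation Theory, North-Holland Math. Stud. \textbf{71}, Amsterdam, 1982, 27--91.

\bibitem{H} G.\,H. Hardy, \textit{Divergent Series}, Clarendon Press, Oxford, 1949.

\bibitem{Ki} E. K{\i}zgut, \textit{The Ces\`aro operator on duals of smooth sequence spaces of infinite type}, arXiv:1901.01258.

\bibitem{L} G. Leibowitz, \textit{Spectra of discrete Ces\`aro operators}, Tamkang J. Math. \textbf{3} (1972), 123--132.

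\bibitem{MV} R. Meise, D. Vogt, \textit{Introduction to Functional Analysis}, Clarendon Press, Oxford, 1997.

\bibitem{R} J.\,B. Reade, \textit{On the spectrum of the Ces\`aro operator}, Bull. London Math. Soc. \textbf{17} (1985), 263--267.

\end{thebibliography}

\end{document}
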